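\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Short Proofs of Global Convergence for Toric Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craciun, Dickenstein, Shiu and Sturmfels showed that the Birch point of a
detailed balancing system is a global attractor when the invariant polyhedron
is a bounded polygon. We give a half-page proof, which applies to all toric
dynamical systems on polygons, bounded or not. It rests on the observation
that strict convexity of the entropy forces each trajectory to converge.
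A second argument, of less than two pages, removes the restriction on the
dimension. It follows the sums of the smallest concentrations along one
trajectory, and it shortens the recent proofs of the Global Attractor
Conjecture and of persistence for weakly reversible networks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Toric dynamical systems are the complex balancing mass-action systems of
\citet{HJ72}. Such a system has one positive steady state in each invariant
polyhedron, and the Global Attractor Conjecture of \citet{Horn74} asserts that
this state attracts all positive trajectories in the polyhedron. The main
convergence theorem of \citet[Theorem 23]{CDSS} establishes this for detailed
balancing systems on bounded polygons. Our purpose is to give a simpler proof
of that theorem, and then a short proof in all dimensions.

We first fix notation. A \emph{chemical reaction network} is a digraph
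$G=(V,E)$ on $V=\{1,\ldots,n\}$ in which each node $i$ carries a monomial
$c^{y_i}$ in the concentrations $c_1,\ldots,c_s$, and each edge $(i,j)$
carries a rate constant $\kappa_{ij}>0$. Its mass-action system is
\begin{equation}\label{CRN}
\frac{dc}{dt}\;=\;f(c)\;:=\;\sum_{(i,j)\in E}\kappa_{ij}\,c^{y_i}\,(y_j-y_i).
\end{equation}
All trajectories in this paper start at a point $c^0\in\R^s_{>0}$. They stay
positive, because $f_k(c)\ge-\mathrm{const}\cdot c_k$ on bounded subsets of
the orthant. Let $S$ be the span of the vectors $y_j-y_i$ for $(i,j)\in E$. The
\emph{invariant polyhedron} is $P=(c^0+S)\cap\R^s_{\ge0}$, and the trajectory
remains in its relative interior $P^o=(c^0+S)\cap\R^s_{>0}$.

The system (\ref{CRN}) is \emph{toric} if there is a point $c^*\in\R^s_{>0}$
for which the flows $w_{ij}=\kappa_{ij}(c^*)^{y_i}$ balance at every node.
Equivalently,
\begin{equation}\label{balance}
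\sum_{(i,j)\in E}w_{ij}\,(g_j-g_i)\;=\;0\qquad\text{for all } g\in\R^n .
\end{equation}
It is \emph{detailed balancing} in the special case where each edge has a
reverse edge and $w_{ij}=w_{ji}$. By \citet{HJ72}, a toric system has exactly
one point $c^*$ with property (\ref{balance}) in $P^o$. This is the
\emph{Birch point}, and $c^*$ denotes it from now on. It is a \emph{global
attractor} if every trajectory in $P^o$ converges to it. Apart from the
existence of the Birch point, we use only textbook facts about differential
equations.

\begin{example}\label{ex:triangle}
The following network is taken from \citet{AS10}. It has the reversible
reactions $c_1^2\leftrightarrow c_1c_2$ and $c_2\leftrightarrow c_3$. With all
rate constants equal to one, we get the detailed balancing system
\[
\frac{dc}{dt}\;=\;(c_1^2-c_1c_2)\cdot(-1,1,0)\;+\;(c_2-c_3)\cdot(0,-1,1).
\]
The invariant triangle $c_1+c_2+c_3=3$ has the Birch point $(1,1,1)$, and it
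has a second steady state $(0,\frac32,\frac32)$ on an edge. No positive
trajectory tends to the latter, since $dc_1/dt=c_1(c_2-c_1)$ is positive
nearby. Excluding such boundary limits is the whole difficulty. \qed
\end{example}

The proof of \citet{CDSS} divides $P$ into strata indexed by acyclic
orientations of $G$. It applies Farkas' Lemma to each stratum, builds
forbidden neighborhoods of the vertices, and traps the trajectory in a strip
along one edge. \citet{AS10} extended the theorem to all toric systems on
polygons by combining repelling neighborhoods of facets with the exclusion of
vertices \citep{And08,CDSS}. Further cases were settled by \citet{And11},
\citet{Pan12}, \citet{CNP13} and \citet{GMS14}, and \citet{Cra15} gave a long
argument for the general case based on toric differential inclusions.
Recently, \citet{OAI26a} proved that the trajectories of all weakly reversible
systems are bounded and stay away from the boundary. This implies the
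conjecture; see also \citet{Lv26} and \citet{LH26}. It is the shortest general
proof that we know. Its core is the construction of a finite family of affine
functions whose minimum has prescribed slopes throughout a large box.

Thus our theorems are known, and the contribution lies in the proofs.
Section~\ref{sec:tools} proves the two standard facts that we need.
Section~\ref{sec:polygon} derives the theorem of \citet{CDSS} from them. We
show first that the trajectory has a limit, so that only one point of the
boundary must be examined. No strata, duality or neighborhoods are required.
Section~\ref{sec:general} is independent of Section~\ref{sec:polygon} and
treats all dimensions. There, sorting the concentrations lets us replace the
family of affine functions by a comparison of two functions of time.

\section{Entropy and Linear Functionals}\label{sec:tools}

The \emph{entropy} of a toric dynamical system is the function
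\[
H(c)\;=\;\sum_{k=1}^s\bigl(c_k\log(c_k/c_k^*)-c_k+c_k^*\bigr).
\]
It is continuous and strictly convex on $\R^s_{\ge0}$, it has compact sublevel
sets, and it attains its minimum $0$ only at $c^*$. We write $\Omega$ for the
set of $\omega$-limit points of the trajectory $c(t)$. The next result is
classical \citep{HJ72,SM00,Son01}.

\begin{prop}\label{prop:entropy}
A trajectory of a toric dynamical system exists for all $t\ge0$ and is
bounded, and $H(c(t))$ is non-increasing. The set $\Omega$ is non-empty and
connected, and $H$ is constant on it. If $\Omega$ meets $P^o$, then
$c(t)\to c^*$.
\end{prop}

\begin{proof}
For $c\in P^o$, put $u=\nabla H(c)=(\log(c_k/c_k^*))_k$ and $g_i=u\cdot y_i$.
Convexity of the exponential function and (\ref{balance}) give
\[
u\cdot f(c)\;=\;\sum_{(i,j)\in E}w_{ij}\,e^{g_i}(g_j-g_i)
\;\le\;\sum_{(i,j)\in E}w_{ij}\,(e^{g_j}-e^{g_i})\;=\;0 .
\]
Equality forces $u\perp S$. In that case $u\cdot(c-c^*)=0$, and so $c=c^*$,
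because the logarithm is strictly increasing. Hence $H(c(t))$ is
non-increasing, and the trajectory is bounded and exists for all $t\geq 0$.
It follows that $\Omega$ is non-empty, connected and invariant, and that $H$
equals $\lim H(c(t))$ on $\Omega$. If $z\in\Omega\cap P^o$, then $H$ is
constant along the trajectory through $z$, so $z=c^*$. Then $H(c(t))\to0$,
which means $c(t)\to c^*$.
\end{proof}

A network is \emph{weakly reversible} if, for each edge $(i,j)$, some directed
path leads from $j$ back to $i$. Toric systems have this property. Indeed, let
$g$ be the indicator vector of the nodes reachable from $j$. All terms in
(\ref{balance}) are then non-negative, so they vanish, and $g_i=g_j=1$.

For $0<h<1$ we write $\log_h x=\log x/\log h$, a decreasing function of $x$.
The following lemma is the return-path argument of \citet{And11}, in
essentially the form used by \citet{OAI26a}.

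\begin{lem}\label{lem:sign}
Let $G$ be weakly reversible and $r\in\R^s$. There is an $\eps>0$ such that,
for all sufficiently small $h>0$, we have $r\cdot f(c)\ge0$ at every positive
point $c$ that satisfies $|\log_h c_k-r_k|\le\eps$ for $k=1,\ldots,s$.
\end{lem}

\begin{proof}
Put $a_i=r\cdot y_i$. Choose $\eps,\gamma>0$ so that
$p\cdot(y_i-y_{i'})\ge\gamma$ whenever $a_{i'}<a_i$ and
$\|p-r\|_\infty\le\eps$. At the points $c$ in question, $a_{i'}<a_i$ then
implies $c^{y_i}\le h^\gamma c^{y_{i'}}$. Consider a negative term of
\[
r\cdot f(c)\;=\;\sum_{(i,j)\in E}\kappa_{ij}\,c^{y_i}\,(a_j-a_i).
\]
It has $a_j<a_i$, so a path from $j$ to $i$ contains an edge $(i',j')$ with
$a_{i'}<a_i\le a_{j'}$. That edge contributes a positive term. Hence each
negative term is, in absolute value, at most $Ch^\gamma$ times the largest
positive term, where $C$ does not depend on $c$ or $h$. The sum is
non-negative as soon as $|E|\,Ch^\gamma\le1$.
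\end{proof}

\section{Global Convergence on Polygons}\label{sec:polygon}

We can already prove the theorem of \citet{CDSS}. The proof needs neither
detailed balancing nor boundedness of $P$.

\begin{thm}\label{thm:polygon}
The Birch point of a toric dynamical system with $\dim S=2$ is a global
attractor. In particular, this holds for every detailed balancing system
whose invariant polyhedron is a bounded polygon.
\end{thm}

\begin{proof}
Suppose that $c(t)$ does not tend to $c^*$. By Proposition~\ref{prop:entropy},
the set $\Omega$ lies in $P\setminus P^o$, and hence in finitely many lines.
The strictly convex function $H$ is constant on $\Omega$, so each of these
lines contains at most two points of $\Omega$. Being finite and connected,
$\Omega$ is a single point $z$. Thus $c(t)\to z$, and $H(c(t))\ge H(z)$ for
all $t$.

Let $I=\{k:z_k=0\}$, and put $h(t)=\sum_{k\in I}c_k(t)$. This function is
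positive and tends to $0$. The coordinate projection $\pi:S\to\R^I$ sends
$c(t)-z$ to the positive vector $(c_k(t))_{k\in I}$, so its rank is two or one.

If the rank is two, then $\pi$ is injective, so $\|c(t)-z\|=O(h(t))$. The
partial derivatives $\log(c_k/c_k^*)$ of $H$ stay bounded for $k\notin I$, and
they tend to $-\infty$ for $k\in I$. By convexity,
\[
H(z)-H(c)\;\ge\;\nabla H(c)\cdot(z-c)\;=\;\sum_{k\in I}c_k\log(c_k^*/c_k)+O(h)\;>\;0
\]
for $c=c(t)$ and large $t$. This contradicts $H(c(t))\ge H(z)$.

If the rank is one, then $c_k(t)/h(t)$ is a positive constant for each
$k\in I$. Therefore $\log_{h(t)}c_k(t)$ tends to $1$ for $k\in I$, and it
tends to $0$ for $k\notin I$. Apply Lemma~\ref{lem:sign} to the indicator
vector $r$ of $I$. We get $dh/dt=r\cdot f(c)\ge0$ for all large $t$, which is
impossible for a positive function that tends to $0$.
\end{proof}

\begin{remark}
The two cases correspond to a vertex and an edge of $P$. The first uses the
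infinite slope of $H$ at a vertex, as in \citet[Proposition 20]{CDSS}, and the
second uses the repulsion from facets found by \citet{AS10}. Both become short
once the trajectory is known to converge. \citet{Wiuf26} also reduces $\Omega$
to one point by showing that it is finite. He obtains finiteness from a
structural hypothesis on the network, where we use strict convexity.
\end{remark}

\section{Global Convergence in All Dimensions}\label{sec:general}

Lemma~\ref{lem:sign} provides one monotone linear functional near each
exponent vector $r$. In higher dimensions, a trajectory might pass back and
forth between these regions many times. We handle this by allowing the
functionals to decrease slightly, and by enlarging the regions one coordinate
at a time. From \citet{OAI26a} we borrow the use of exponents to a small base
$h$, and the idea of joining two scales by a minimum with an offset of order
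$h^\beta$. What we add is the use of sorted partial sums and the induction
along a single trajectory.

We say that a function $A$ \emph{drops by at most $\delta$} on an interval if
$A(t')\ge A(t)-\delta$ for all $t\le t'$ in that interval.

\begin{lem}\label{lem:min}
Let $A,B$ be continuous functions on a compact interval $J$, and let
$\delta>0$. Suppose that $A$ drops by at most $\delta$ on each closed
subinterval where $A\le B+2\delta$, and that $B$ drops by at most $\delta$ on
each closed subinterval where $B\le A+2\delta$. Then $M=\min(A,B)$ drops by at
most $\delta$ on $J$.
\end{lem}

\begin{proof}
Given $t_0\le t_1$ in $J$, let $t$ minimize $M$ on $[t_0,t_1]$. By symmetry we
may assume $M(t)=A(t)$. Let $\tau\in[t_0,t]$ be minimal such that
$A\le B+2\delta$ on $[\tau,t]$. Then $A(\tau)\le M(t)+\delta$. If $\tau>t_0$,
then $B(\tau)=A(\tau)-2\delta<M(t)$, contrary to the choice of $t$. So
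$\tau=t_0$, and $M(t_0)\le A(t_0)\le M(t)+\delta\le M(t_1)+\delta$.
\end{proof}

Fix a trajectory $c(t)$ of a weakly reversible system, on its maximal forward
interval of existence. Let $x_1(t)\ge\cdots\ge x_s(t)$ be its coordinates in
decreasing order, and put
\[
m_k\;=\;x_k+x_{k+1}+\cdots+x_s,\qquad q_k\;=\;\log_h m_k .
\]
These are continuous functions of $t$, and $q_1\le\cdots\le q_s$. For a vector
$r=(r_1,\ldots,r_k)$ of length $k\le s$ we define
\[
L_r\;=\;r_1m_1+(r_2-r_1)\,m_2+\cdots+(r_k-r_{k-1})\,m_k .
\]
Repeating the last entry of $r$ does not change $L_r$. For $k=s$ we have
$L_r=r_1x_1+\cdots+r_sx_s$.

\begin{prop}\label{prop:drop}
Let $1\le k\le s$ and $r\in(-\infty,1]^k$. There is an $\eps>0$ such that, for
all sufficiently small $h$, the function $L_r$ drops by at most $h^{r_k+\eps}$
on every compact time interval throughout which
\begin{equation}\label{region}
|q_i-r_i|\le\eps\ \text{ for } i<k,\qquad q_k\ge r_k-\eps,\qquad q_s\le1 .
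\end{equation}
\end{prop}

\begin{proof}
Note that the assertion remains true when $\eps$ is decreased. We use
downward induction on $k$.

\smallskip
\textbf{Claim One}: \emph{The assertion holds if the condition
$q_k\le r_k+\eps$ is added to (\ref{region}).}

\smallskip
For $k<s$ this follows from the induction hypothesis for
$(r_1,\ldots,r_k,r_k)$, since $q_{k+1}\ge q_k$. Let $k=s$. The trajectory is
real analytic, so a compact time interval splits into finitely many pieces on
which the order of the coordinates is fixed. On each piece, $L_r=r'\cdot c$
for the corresponding permutation $r'$ of $r$. Since $x_i\le m_i\le s\,x_i$,
the difference $\log_h x_i-q_i$ tends to $0$ uniformly as $h\to0$. Let $2\eps$
be the smallest of the constants that Lemma~\ref{lem:sign} gives for the
permutations of $r$. For small $h$, that lemma shows that $L_r$ is
non-decreasing on each piece. This proves Claim One.

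\smallskip
Now fix $r_1,\ldots,r_{k-1}$, and let the last entry vary. For $a\le1$, write
$L_a$ for $L_{(r_1,\ldots,r_{k-1},a)}$, and let $\lambda_a$ be a constant
$\eps$ as in Claim One. Call $a$ \emph{good} if the proposition holds for
$(r_1,\ldots,r_{k-1},a)$, and in that case let $\eps_a$ be its constant. The
number $1$ is good by Claim One, because $q_k\le q_s\le1$.

\smallskip
\textbf{Claim Two}: \emph{If $a<b$, the number $b$ is good, and
$b-\eps_b<a+\lambda_a$, then $a$ is good.}

\smallskip
Choose $\beta$ with $\max(a,\,b-\eps_b)<\beta<\min(b,\,a+\lambda_a)$, and then
a positive $\eps<\min(\lambda_a,\eps_b,\beta-a)$. Let $J$ be a compact
interval on which (\ref{region}) holds with $r_k=a$. Put
\[
\delta\;=\;\tfrac14(b-a)\,h^\beta,\qquad A\;=\;L_a+4\delta,\qquad
B\;=\;L_b\;=\;L_a+(b-a)\,m_k .
\]
For small $h$, independently of $J$, the following holds on subintervals of
$J$.
\begin{itemize}
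\item Where $A\le B+2\delta$, we have $m_k\ge\frac12h^\beta$, and hence
$q_k\le a+\lambda_a$. By Claim One, $A$ drops there by at most
$h^{a+\lambda_a}\le\delta$.
\item Where $B\le A+2\delta$, we have $m_k\le\frac32h^\beta$, and hence
$q_k\ge b-\eps_b$. As $b$ is good, $B$ drops there by at most
$h^{b+\eps_b}\le\delta$.
\end{itemize}
By Lemma~\ref{lem:min}, $\min(A,B)$ drops by at most $\delta$ on $J$. Since
$L_a\le\min(A,B)\le L_a+4\delta$, the function $L_a$ drops by at most
$5\delta$, and $5\delta\le h^{a+\eps}$ for small $h$. This proves Claim Two.

\smallskip
Suppose that some number in $(-\infty,1]$ is not good, and let $a$ be the
supremum of such numbers. Then $a$ is good. This is known if $a=1$, and
otherwise it follows from Claim Two with any $b\le1$ in $(a,a+\lambda_a)$. By
Claim Two again, every number in $(a-\eps_a,a)$ is good. This contradicts the
definition of $a$.
\end{proof}

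We conclude with the general theorem. Its first assertion is due to
\citet{OAI26a}, and its second is the Global Attractor Conjecture.

\begin{thm}\label{thm:general}
Every trajectory of a weakly reversible system (\ref{CRN}) exists for all
$t\ge0$ and stays in a compact subset of $\R^s_{>0}$. If the system is toric,
then the trajectory converges to the Birch point.
\end{thm}

\begin{proof}
For $h<m_s(0)$, let $J_h$ be the largest time interval starting at $0$ on
which the solution exists and satisfies $m_s\ge h$, that is, $q_s\le1$. We
claim that, for each $k$ and each $\eta\in(0,1)$,
\begin{equation}\label{small}
|q_k|<\eta\ \text{ throughout } J_h,\ \text{ for all sufficiently small } h .
\end{equation}
Observe that $q_k(0)\to0$ as $h\to0$.

For the lower bound, apply Proposition~\ref{prop:drop} to $r=(-\eta)$, for
which $L_r=-\eta\,m_1$. If $q_1$ first reaches $-\eta$ at a time $t\in J_h$,
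then (\ref{region}) holds on $[0,t]$. This gives
$\eta\,(h^{-\eta}-m_1(0))\le h^{-\eta+\eps}$, which is false for small $h$.
Hence $q_k\ge q_1>-\eta$.

For the upper bound we use induction on $k$. Apply Proposition~\ref{prop:drop}
to $r=(0,\ldots,0,\eta)\in\R^k$, for which $L_r=\eta\,m_k$, and take
$\eps<\eta$. For small $h$ we have $q_k(0)<\eta-\eps$, and, by induction,
$|q_i|<\eps$ on $J_h$ for all $i<k$. Suppose that $q_k(t)=\eta$ for some
$t\in J_h$, and let $t_0$ be the last earlier time with $q_k(t_0)=\eta-\eps$.
Then (\ref{region}) holds on $[t_0,t]$. This gives
$\eta\,(h^{\eta-\eps}-h^\eta)\le h^{\eta+\eps}$, which is again false for
small $h$. We have proved (\ref{small}).

Now take $\eta=1/2$ and fix one sufficiently small $h$. Throughout $J_h$,
every coordinate satisfies $h^{1/2}<m_s\le c_k\le m_1<h^{-1/2}$. So the
solution can neither blow up nor reach $m_s=h$, and therefore
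$J_h=[0,\infty)$. This is the first assertion. A toric system is weakly
reversible, so in that case $\Omega\subset P^o$, and
Proposition~\ref{prop:entropy} gives $c(t)\to c^*$.
\end{proof}

\begin{remark}
The longer constructions yield more than Theorem~\ref{thm:general}.
\citet{OAI26a} finds an invariant polytope around each positive point, and
\citet{OAI26b} finds one compact absorbing set for all of $P^o$. We do not
reprove these statements, as convergence does not require them.
\end{remark}

\end{document}
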